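\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A short variational proof of the star pentagon, and infinitely many stable choreographic solutions of the Newtonian $4$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Apart from the figure eight, few choreographic solutions of the $n$-body problem appear to be stable. Ouyang and Xie obtained a family of candidates for four equal masses, among them the star pentagon, by minimizing the action under structural prescribed boundary conditions (SPBC) with a rotation angle $\theta$.

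We give a short proof of their existence results. A single inequality bounds the angles swept by $q_1-q_2$ and $q_1-q_3$. It excludes all collisions at once, rules out circular motion, and gives the minimum period and the boundary shapes. We also prove, without a computer, that the periodic minimizers are linearly stable when $\theta$ is near $\pi/2$. This yields infinitely many linearly stable simple choreographic solutions. Stability at the particular angle $\theta=2\pi/5$, which Ouyang and Xie checked numerically, is not proved here.
\end{abstract}
{\bf AMS classification number:} 70F10, 70H12, 70H14, 37N05.

\section{Introduction}

The search for periodic solutions of the $n$-body problem by least action goes back to Poincar\'e. Its main obstacle is that a path with collisions can have finite action. A periodic solution is called {\it simple choreographic} if the bodies follow each other around one closed curve. The best known example is the figure eight, found by Moore \cite{Mo} and established by Chenciner and Montgomery \cite{CM}. Its linear stability was shown with computer assistance \cite{KS,Ro}.

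Ouyang and Xie \cite{OX} (see also \cite{OX2}) constructed a family of choreographic solutions for four unit masses in the plane. Fix $T>0$ and an angle $\theta$. Call an $H^1$ path $q$ on $[0,T]$, with rows $q_1,\dots,q_4$, {\it admissible} if for some $\vec a\in\R^6$
\begin{equation}\label{bc}
q(0)=\begin{pmatrix}a_1&a_2\\0&-a_3\\-a_1&a_2\\0&-2a_2+a_3\end{pmatrix},\qquad
q(T)=\begin{pmatrix}-a_5&a_4\\a_5&a_4\\-a_6&-a_4\\a_6&-a_4\end{pmatrix}
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
A {\it minimizer} is a path of least action among all admissible paths. In particular it minimizes the action between its own endpoints.

In \cite{OX}, interior collisions are excluded by Marchal's theorem \cite{Ma}. Boundary collisions are divided into eleven cases, to be treated by collision asymptotics and local deformation, and one case is written out. A numerically found test path then separates the minimizer from the rotating square. We replace all three steps by one inequality, \eqref{key} below.

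The method is a level estimate, and its ingredients have a history. The lower bound for the Keplerian action is due to Gordon \cite{Go} and Chen \cite{Ch2}, and the splitting of the action into pairs is Chen's binary decomposition \cite{Ch1}. Yan \cite{Ya} applied both to boundary shapes like \eqref{bc} with order constraints, which select other orbits; that proof still uses Marchal's theorem and a list of cases. Yan also credits Broucke with finding such choreographies numerically. The closest argument is Meng's \cite{Me2}, which extends work of Kuang and Yan \cite{KY} on the parallelogram four-body problem. It uses a test path made of two uniform rotations, joins two arcs into one, bounds the total variation of polar angles, and reads the period from mean angular velocities. All four devices appear below.

Two things make the present proof short. The six mutual vectors join into only two curves, each closed up to a rotation. Also, one term of the upper bound cancels exactly against the lower bound.

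\begin{theorem}\label{main}
Let $T>0$ and $\theta=\frac{2\pi}{5}$. A minimizer exists. Every minimizer extends to a solution $q(t)$ of Newton's equations with minimum period $40T$ and the following properties.
\begin{enumerate}
\item (Noncollision) $q_j(t)\neq q_k(t)$ for all $t$ and $j\ne k$.
\item (Choreographic) $q_{j+1}(t)=q_1(t+10jT)$ for $j=1,2,3$. The common curve consists of five arcs, each obtained from the previous one by a rotation through $\frac{4\pi}{5}$.
\item (Symmetry) The reflection in the vertical axis takes $(q_1,q_2,q_3,q_4)(t)$ to $(q_3,q_2,q_1,q_4)(-t)$.
\item (Geometric Transition) At the times $2kT$, three bodies form an isosceles triangle and the fourth lies inside it, on its axis. At the times $(2k+1)T$ the bodies form a nondegenerate trapezoid.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{OX} without its fifth item, linear stability at $\theta=\frac{2\pi}{5}$. That item rests in \cite{OX} on a floating-point integration without error bounds. We do not prove it: the constant $\kappa$ below is not explicit.
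\end{remark}

The next theorem contains the whole of the general result, Theorem 1.2 of \cite{OX}, including its assertion of stability.

\begin{theorem}\label{main2}
Let $T>0$, $\frac{2\pi}{5}\le\theta\le\frac{3\pi}{5}$ and $\theta\ne\frac\pi2$. A minimizer exists, and every minimizer extends to a collision-free solution that is not a relative equilibrium. This solution is quasi-periodic if $\theta/\pi$ is irrational and periodic if $\theta/\pi$ is rational. There is $\kappa>0$ such that all the periodic solutions with $|\theta-\frac\pi2|<\kappa$ are linearly stable, and infinitely many of these are simple choreographic.
\end{theorem}

\begin{remark}
The existence of infinitely many stable choreographic solutions is the second half of the conjecture in \cite{OX}. We locate the multipliers through sign changes of the second variation under twisted boundary conditions. This idea is due to Bott \cite{Bo}. It was applied to the figure eight by Hu and Sun \cite{HS} and to double-double orbits by Meng \cite{Me1}, with numerically computed Morse indices. Here the signs are found by hand.
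\end{remark}

Section \ref{sec2} fixes the setting and divides the results into four statements. Three are proved in Section \ref{sec3}, which completes Theorem \ref{main}. Section \ref{sec4} treats stability, and Section \ref{sec5} finishes Theorem \ref{main2}. The two action estimates are proved in the appendices.

\section{Settings and Restatements of the Main Theorems}\label{sec2}

We identify $\R^2$ with $\C$ and read indices modulo $4$. The Lagrangian is
\[
L=\frac12\sum_j|\dot q_j|^2+U,\qquad U=\sum_{j<k}\frac1{|q_j-q_k|}.
\]
Subtracting a moving center of mass from an admissible path lowers its action, so we assume $\sum q_j=0$. By scaling we take $T=\frac12$. Put
\[
\ep=\pi-2\theta,\qquad \eta=\ep/\pi,\qquad n=\tfrac\pi2-\ep .
\]

\begin{quote}
{\bf The SPBC as symmetries.} The configurations $q(0)$ in \eqref{bc} are the fixed points of the orthogonal involution $(q_j)\mapsto(-\bar q_{-j})$. The configurations $q(T)$ are those of $(q_j)\mapsto(-e^{-2i\theta}\bar q_{3-j})$. Repeated reflection at the two ends therefore identifies the admissible paths with the space $\Lambda$ of locally $H^1$ paths on $\R$ such that
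\begin{equation}\label{sym}
q_j(-t)=-\overline{q_{-j}(t)},\qquad q_j(t+1)=e^{-2i\theta}q_{j+1}(t)=-e^{i\ep}q_{j+1}(t).
\end{equation}
\end{quote}

This is the extension used in \cite{OX}. We minimize $\A(q)=\int_0^1L\,dt$ on $\Lambda$, which is twice the action on $[0,T]$. Complex conjugation changes the sign of $\ep$ in \eqref{sym}, so from now on $0<\eta\le\frac15$.

Let $d=q_1-q_3$ and $s=q_1-q_2$. By \eqref{sym},
\begin{equation}\label{twist}
d(t+2)=e^{i(2\ep-\pi)}d(t),\qquad s(t+4)=e^{4i\ep}s(t).
\end{equation}
The {\it angle swept} by a plane curve $u$ on an interval is the total variation of $\arg u$ there. We set it equal to $\infty$ if $u$ has a zero. Let $\Theta_d$ be the angle swept by $d$ on an interval of length $2$, and $\Theta_s$ the angle swept by $s$ on an interval of length $4$. By \eqref{twist} the choice of intervals does not matter.

\begin{theorem}[Noncollision]\label{NC}
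$\A$ attains its minimum on $\Lambda$. Every minimizer is collision-free and satisfies
\begin{equation}\label{angles}
\Theta_d^2\le2\pi^2(1-4\eta+6\eta^2),\qquad \Theta_s<2\pi-4\ep .
\end{equation}
\end{theorem}

\begin{theorem}[Extension]\label{ET}
Every minimizer solves Newton's equations on $\R$ and is not a relative equilibrium. Its periods are exactly the numbers $4k$ with $k\in\Z$ and $4k\theta\in\pi\Z$.
\end{theorem}

\begin{theorem}[Geometric Transition]\label{GT}
For $\theta=\frac{2\pi}5$, every minimizer has property 4 of Theorem \ref{main}.
\end{theorem}

\begin{theorem}[Stability]\label{LS}
If $\eta$ is rational and small enough, every minimizer is linearly stable.
\end{theorem}

The first three statements give Theorem \ref{main}. Indeed, for $\theta=\frac{2\pi}5$ the least positive period is $20=40T$. Property 3 is the first relation in \eqref{sym}. The second relation gives $q_j(t+5)=q_{j+1}(t)$ and $q_1(t+4)=e^{4\pi i/5}q_1(t)$, which is property 2.

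\section{Proof of Theorems \ref{NC} to \ref{GT}}\label{sec3}

Write $I_\tau(u)=\int_0^\tau\big(\frac18|\dot u|^2+\frac1{|u|}\big)dt$. The following two estimates are proved in Appendices A and B.

\begin{lemma}\label{kepler}
Let $u\in H^1([0,\tau],\C)$ with $|u(0)|=|u(\tau)|$. If $u$ sweeps an angle of at least $\varphi$, where $0<\varphi\le2\pi$, then $I_\tau(u)\ge\frac32(\tau\varphi^2/4)^{1/3}$.
\end{lemma}

\begin{lemma}\label{test}
Some path in $\Lambda$ has $\A\le\frac32\pi^{2/3}h(\eta)$, where
\[
h(\eta)=(1-4\eta+6\eta^2)^{1/3}+(4\eta)^{2/3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{NC}]
Since $\sum q_j=0$, the kinetic energy equals $\frac18\sum_{j<k}|\dot q_j-\dot q_k|^2$. Up to constant rotations, $d(t+k)$ is $q_{1+k}(t)-q_{3+k}(t)$ and $s(t+k)$ is $q_{1+k}(t)-q_{2+k}(t)$. So $d$ on $[0,2]$ runs through the pairs $13,24$, and $s$ on $[0,4]$ runs through the pairs $12,23,34,41$. Hence every collision is a zero of $d$ or $s$, and
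\[
\A(q)=I_2(d)+I_4(s).
\]

We have $|e^{4i\ep}-1|\,|s(0)|\le\int_0^4|\dot s|\,dt$ and $e^{4i\ep}\neq1$. A bound on $\A$ therefore bounds $s$ in $H^1(0,4)$, and hence $q$ in $H^1(0,1)$. A minimizing sequence has a subsequence converging weakly and uniformly. By weak lower semicontinuity of the kinetic term and Fatou's lemma, the limit is a minimizer.

For any minimizer put $\delta=\min(2,\Theta_d/\pi)$ and $\sigma=\min(2,\Theta_s/\pi)$. By \eqref{twist}, $\delta\ge1-2\eta$ and $\sigma\ge4\eta$. The two lemmas give
\begin{equation}\label{key}
(\delta^2/2)^{1/3}+\sigma^{2/3}\ \le\ (1-4\eta+6\eta^2)^{1/3}+(4\eta)^{2/3}.
\end{equation}
As $\sigma\ge4\eta$, we get $\delta^2\le2(1-4\eta+6\eta^2)<2$.

By concavity of the cube root, the right side of \eqref{key} is at most
\[
2\Big(\frac{1-4\eta+22\eta^2}{2}\Big)^{1/3}\le2(0.54)^{1/3}<1.64 .
\]
If $\sigma\ge2-4\eta$, then $\sigma\ge1.2$ and $\delta\ge0.6$, so the left side is at least $0.18^{1/3}+1.44^{1/3}>1.68$. Thus $\sigma<2-4\eta$. Both $\delta$ and $\sigma$ are less than $2$, so $d$ and $s$ have no zeros and \eqref{angles} holds.
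\end{proof}

\begin{proof}[Proof of Theorem \ref{ET}]
A collision-free minimizer solves Newton's equations on $[0,T]$. By the first variation, its velocity at each end is orthogonal to the fixed space of the corresponding involution. The involution thus reverses this velocity, and the reflected path is $C^1$. Both involutions preserve $L$, so $q$ is a solution on $\R$.

The increment of $\arg s$ over $[t,t+4]$ is congruent to $4\ep$ modulo $2\pi$. By \eqref{angles} it equals $4\ep$. Likewise $\Theta_d<2\pi$ shows that the increment of $\arg d$ over $[t,t+2]$ is $2\ep\pm\pi$, with a sign independent of $t$ by continuity. So $s$ and $d$ have mean angular velocities $\ep$ and $\ep\pm\frac\pi2$. These differ, so $q$ is not a relative equilibrium.

If $\tau$ is a period, then $\ep\tau$ and $(\ep\pm\frac\pi2)\tau$ both lie in $2\pi\Z$, whence $\tau=4k$ with $k\in\Z$. Finally, $q(t+4k)=e^{-8ik\theta}q(t)$ by \eqref{sym}.
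\end{proof}

\begin{proof}[Proof of Theorem \ref{GT}]
By \eqref{sym} it suffices to consider $t=0$ and $t=\frac12$. Let $v(t)=e^{-i\ep t}s(t)$. From \eqref{bc} and \eqref{sym},
\begin{align*}
v(-\tfrac32)&=2ia_6, & v(-1)&=a_1+i(3a_2-a_3),\\
v(\tfrac12)&=2ia_5, & v(0)&=a_1+i(a_2+a_3).
\end{align*}
Suppose $v$ were real somewhere on $[-\frac32,\frac12]$. Then on this interval $v$ would sweep at least $\pi$, and $s$ at least $\pi-2\ep$. Since $s(1-t)=e^{-2i\theta}\overline{s(t)}$, this would give $\Theta_s\ge2\pi-4\ep$, contrary to \eqref{angles}. So $a_5$, $a_6$, $a_2+a_3$ and $3a_2-a_3$ are nonzero and have the same sign.

The last two numbers are the heights of the segment $q_1q_3$ above $q_2$ and $q_4$ at $t=0$. Thus $q_2(0)$ and $q_4(0)$ are distinct points of the axis on the same side of that segment. The nearer one lies inside the isosceles triangle formed by the other three bodies.

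For $\eta=\frac15$, \eqref{angles} gives $\Theta_d^2\le0.88\pi^2$. We have
\[
d(0)\in\R,\qquad d(\tfrac12)=(a_6-a_5+2ia_4)e^{-i\theta},\qquad d(1)\in ie^{-2i\theta}\R .
\]
If $a_4=0$ or $a_5=a_6$, the line of $d(\frac12)$ makes the angles $\theta$ and $\frac\pi2-\theta$ with the other two lines, in some order. Then $d$ sweeps at least $\frac\pi2$ on $[0,1]$, and $d(-t)=\overline{d(t)}$ gives $\Theta_d\ge\pi$, a contradiction. So $q(T)$ is a trapezoid of positive height whose parallel sides have different positive lengths.
\end{proof}

\section{Linear Stability for $\theta$ near $\pi/2$}\label{sec4}

With the center of mass fixed, the phase space has dimension $12$. At the initial point of a periodic solution, let $F$ be spanned by the Hamiltonian vector fields of the energy and the angular momentum. Let $F'\supset F$ be the common kernel of the differentials of these two integrals. Unless the solution is a relative equilibrium, the reduced space $F'/F$ has dimension $8$.

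\begin{definition}
The solution is {\it linearly stable} if the map induced on $F'/F$ by its monodromy matrix is diagonalizable, with all eigenvalues on the unit circle.
\end{definition}

Let $q$ be a periodic minimizer, and write the second relation in \eqref{sym} as $q(t+1)=Gq(t)$. Let $\mathcal M$ be the linearized time-one map followed by $G^{-1}$. By Theorem \ref{ET}, the period is an integer $N$ with $G^N=I$, so the monodromy matrix is $\mathcal M^N$. The real matrix $\mathcal M$ acts as the identity on $F$ and on $\R^{12}/F'$. It is therefore enough to find {\it four distinct eigenvalues of $\mathcal M$ on the open upper half of the unit circle}. With their conjugates they are eight distinct eigenvalues on $F'/F$.

Below, $O$ and $o$ refer to $\ep\to0$, uniformly in $t$ and in the minimizer. The letter $c$ denotes positive constants independent of $\ep$.

\subsection*{Two distant binaries}

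Put $x=q_1-q_3$, $y=q_4-q_2$, $z=q_1+q_3$ and $f(w)=1/|w|$. Then
\begin{gather*}
L=\tfrac14|\dot x|^2+\tfrac14|\dot y|^2+\tfrac12|\dot z|^2+f(x)+f(y)+V,\\
V=\sum_{\pm,\pm}f\big(z\pm\tfrac x2\pm\tfrac y2\big),
\end{gather*}
and $G(x,y,z)=e^{i\ep}(y,-x,z)$. Let $(X,Y,Z)=e^{-i\ep t}(x,y,z)$, and define $r_0,\rho$ by $r_0^3=2/n^2$ and $\rho^3=4/\ep^2$. The function $V$ is even in $x$ and in $y$. For bounded $x,y$ and $|z|$ comparable to $\rho$, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{gathered}
V_x,\,V_{xx}=O(\rho^{-3}),\qquad V_{xz}=O(\rho^{-4}),\qquad V_{zz}=4D^2f(z)+O(\rho^{-5}),\\
V_{xy}[v,w]=\tfrac14D^4f(z)[x,v,y,w]+O(\rho^{-7}),
\end{gathered}
\end{equation}
and the same with $x$ and $y$ exchanged.

Linearize Kepler's equation at a circular orbit of angular velocity $-\omega$. In the frame turning with that orbit one obtains the operator
\[
K_\omega u=-\ddot u+2i\omega\dot u+3\omega^2\operatorname{Re}u .
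\]
We regard it as a real operator on $\R^2$-valued functions and complexify it, writing $\iota$ for the new imaginary unit. On $e^{\iota\mu t}\C^2$ it acts by the Hermitian matrix
\[
M(\mu,\omega)=\begin{pmatrix}\mu^2+3\omega^2&-2\iota\mu\omega\\2\iota\mu\omega&\mu^2\end{pmatrix},\qquad \det M=\mu^2(\mu^2-\omega^2).
\]
The larger eigenvalue is at least $\mu^2+3\omega^2$, so the smaller one has the sign of the determinant.

\begin{lemma}\label{asym}
After possibly replacing $q$ by $-q$ or $q_j$ by $q_{j+2}$, or both, a minimizer satisfies $x=e^{-int}(r_0+u)$ with
\[
\|u\|_{H^2(0,2)}=O(\ep^2),\qquad Z=i\rho\,(1+o(1)),\qquad \|\dot Z\|_{L^2(0,1)}=O(\ep).
\]
\end{lemma}

\begin{proof}
By \eqref{sym}, $X=\sum_{k\text{ odd}}x_ke^{ik\pi t/2}$ and $Z=i\sum_{4\mid k}z_ke^{ik\pi t/2}$ with real coefficients. The mean squares of $|d|$ and $|s|$ are $r^2=\sum x_k^2$ and $S^2=\sum z_k^2+r^2/2$. Jensen's inequality gives $\int_0^1U\,dt\ge2/r+4/S$. With $\omega_k=\ep+k\pi/2$, it follows that
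\begin{align*}
\A\ge{}&\Big[\frac12\Big(n^2-\frac{\ep^2}2\Big)r^2+\frac2r\Big]+\Big[\frac12\ep^2S^2+\frac4S\Big]\\
&+\frac12\sum(\omega_k^2-n^2)x_k^2+\frac12\sum(\omega_k^2-\ep^2)z_k^2 .
\end{align*}
In the sums, $x_{-1}^2$ and $z_0^2$ have weight $0$, $x_1^2$ has weight $2\pi\ep$, and all other weights are at least $ck^2$. By \eqref{upper} in Appendix B, $\min\A$ exceeds the sum of the minima of the two brackets by at most $O(\ep^2)$. Hence both sums are $O(\ep^2)$, $r-r_0\to0$ and $S/\rho\to1$. The allowed replacements make $x_{-1}$ and $z_0$ positive. This proves the claims on $Z$, and shows that $u\to0$ uniformly.

Now $\ddot x=2\nabla f(x)+2V_x$ and \eqref{taylor} give $K_nu=O(|u|^2+\ep^2)$. The function $u$ is $2$-periodic, so its frequencies lie in $\pi\Z$. Also $\operatorname{Im}u$ is odd, so $u$ is orthogonal to the kernel of $M(0,n)$. The matrices $M$ then give $\|K_nu\|_{L^2}\ge c\|u\|_{H^2}$. Absorbing the term $|u|^2$ finishes the proof.
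\end{proof}

\subsection*{Proof of Theorem \ref{LS}}

Write a variation of $(x,y,z)$ as $\xi=(e^{-int}\alpha,\,-ie^{-int}\beta,\,ie^{i\ep t}\gamma)$. The linearized equation is $H\xi=0$, where $H$ is $-d^2/dt^2$ plus the Hessian of $U$ in the mass metric. By Lemma \ref{asym} and \eqref{taylor}, in the variables $(\alpha,\beta,\gamma)$ we have
\[
H=H^0+E(t),\qquad H^0=K_n\oplus K_n\oplus K_{-\ep}.
\]
The matrix $E$ is $O(\ep^2)$, and its entries in the rows and columns of $\gamma$ are $o(\ep^2)$.

For $\lambda\in[0,\pi]$ impose $\xi(t+1)=e^{\iota\lambda}G\xi(t)$, that is,
\[
(\alpha,\beta,\gamma)(t+1)=e^{\iota\lambda}(\beta,\alpha,\gamma)(t).
\]
Then $H$ is self-adjoint for $\|\xi\|^2=\int_0^1(\frac12|\alpha|^2+\frac12|\beta|^2+|\gamma|^2)\,dt$. Its eigenvalues $\nu_1(\lambda)\le\nu_2(\lambda)\le\cdots$ are continuous in $\lambda$, as one sees by factoring out $e^{\iota\lambda t}$. If one of them vanishes, then $e^{\iota\lambda}$ is an eigenvalue of $\mathcal M$. We claim that for small $\ep$
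\begin{equation}\label{signs}
\begin{gathered}
\nu_2(\tfrac\ep2)<0<\nu_2(\tfrac\pi4),\\
\nu_1(\tfrac\pi4)<0,\qquad\nu_1(\tfrac\pi2)>0,\qquad\nu_1(\tfrac{3\pi}4)<0,\qquad\nu_1(\pi)>0 .
\end{gathered}
\end{equation}
The intermediate value theorem then supplies the four required eigenvalues.

The eigenvalues of $H^0$ are those of $M(\mu,n)$ for $\mu\in\lambda+\pi\Z$, together with those of $M(\mu,-\ep)$ for $\mu\in\lambda+2\pi\Z$. Adding $E$ moves each of them by $O(\ep^2)$.

\medskip\noindent{\bf The values $\lambda=\frac\pi4,\frac\pi2,\frac{3\pi}4$.}
At $\frac\pi4$ and $\frac{3\pi}4$, one eigenvalue of $H^0$ is below $-c$; it comes from $M(\pm\frac\pi4,n)$. All the others exceed $c$. At $\frac\pi2$ every frequency has $|\mu|\ge n+\ep$, so $H^0\ge c\ep$. This gives four of the signs in \eqref{signs}.

\medskip\noindent{\bf The value $\lambda=\pi$.}
In the coordinates $(x,y,z)$ let $\xi^\pm=e^{i\ep t}(\dot X,\pm\dot Y,0)$. These satisfy the boundary conditions for $\lambda=0$ and $\lambda=\pi$ respectively. For each of these two values, $H^0$ has a one-dimensional kernel and its other eigenvalues exceed $c$. The kernel is spanned by the constant $\zeta^\pm$ with $(\alpha,\beta,\gamma)=(i,\pm i,0)$. By Lemma \ref{asym},
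\begin{equation}\label{near}
\xi^\pm=-\tfrac\pi2r_0\,\zeta^\pm+O(\ep^2)\quad\text{in }H^1 .
\end{equation}

Invariance under time shifts and rotations shows that $\dot q-i\ep q$, which is $e^{i\ep t}(\dot X,\dot Y,\dot Z)$, solves the linearized equation. So the $x$ and $y$ components of $H\xi^+$ are $O(\rho^{-4}|\dot Z|)$, and
\begin{equation}\label{plus}
\langle H\xi^+,\xi^+\rangle=O(\ep\rho^{-4})=o(\rho^{-5}).
\end{equation}
The $x$ and $y$ components are coupled only through $V_{xy}=O(\rho^{-5})$, and the $z$ component of $H\xi^-$ is $O(\rho^{-4})$ by \eqref{taylor}. Hence $\|H\xi^-\|=O(\rho^{-4})$ and
\[
\langle H\xi^-,\xi^-\rangle=\langle H\xi^+,\xi^+\rangle-4\int_0^1V_{xy}(X,Y,Z)[\dot X,\dot Y]\,dt .
\]
Up to $O(\ep^2)$ we have $X=r_0w$, $\dot X=-\frac\pi2ir_0w$, $Y=-ir_0w$ and $\dot Y=-\frac\pi2r_0w$, where $w=e^{-i\pi t/2}$. The mean of $\partial_w^2\partial_{iw}^2$ over a quarter turn of $w$ is $\frac18\Delta^2$, because $\cos^2\sin^2$ has mean $\frac18$. In the plane, $\Delta^2f=9f^5$. So \eqref{taylor} and \eqref{plus} give
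\[
\langle H\xi^-,\xi^-\rangle=\tfrac{9}{32}\pi^2r_0^4\,\rho^{-5}(1+o(1)).
\]
By \eqref{near}, $\langle Hv,v\rangle\ge c\|v\|^2$ for $v\perp\xi^-$. For such $v$,
\[
\langle H(\xi^-+v),\xi^-+v\rangle\ge c\rho^{-5}-O(\rho^{-4})\|v\|+c\|v\|^2>0,
\]
since $\rho^{-8}=o(\rho^{-5})$. Thus $\nu_1(\pi)>0$.

\medskip\noindent{\bf The value $\lambda=\frac\ep2$.}
Each of $M(\frac\ep2,n)$ and $M(\frac\ep2,-\ep)=\ep^2M(\frac12,-1)$ has an eigenvalue below $-c\ep^2$. Let $\xi_1,\xi_2$ be the corresponding orthonormal eigenfunctions of $H^0$. We may take $\xi_1=e^{\iota\lambda t}(\zeta^++O(\ep))$, and $\xi_2$ has only a $\gamma$ component.

Since $H^0\zeta^+=0$, \eqref{near} gives $\langle H^0\xi^+,\xi^+\rangle=O(\ep^4)$. Comparing with \eqref{plus}, we get $\langle E\zeta^+,\zeta^+\rangle=o(\ep^2)$. It follows that $\langle E\xi_j,\xi_k\rangle=o(\ep^2)$ for $j,k\in\{1,2\}$. So $H$ is negative definite on the span of $\xi_1$ and $\xi_2$, and $\nu_2(\frac\ep2)<0$. This completes the proof of \eqref{signs}. \qed

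\section{Classification of Solutions by the Rotation Angle $\theta$}\label{sec5}

Theorem \ref{main2} follows from Theorems \ref{NC} and \ref{ET} and the next statement.

\begin{theorem}
Let $q$ be a minimizer for $\theta\in[\frac{2\pi}5,\frac{3\pi}5]$, $\theta\ne\frac\pi2$.
\begin{enumerate}
\item[(1)] {\bf [Quasi-Periodic Solutions]} If $\theta/\pi$ is irrational, $q$ is quasi-periodic and not periodic.
\item[(2)] {\bf [Periodic Solutions]} If $\theta=\frac PQ\pi$ in lowest terms, the minimum period is $8QT/\gcd(Q,4)$, and $q_j(t+2QT)=q_{j+Q}(t)$. In particular $q$ is simple choreographic when $Q$ is odd.
\item[(3)] {\bf [Linear Stability]} The solutions in (2) are linearly stable when $\theta$ is close to $\frac\pi2$. The angles $\theta=\frac{P}{2P+1}\pi$ with $P$ large give infinitely many distinct linearly stable simple choreographic solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
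By \eqref{sym}, $e^{-i\ep t}q(t)$ has period $4$, and $q_j(t+Q)=e^{-2iQ\theta}q_{j+Q}(t)$ for every integer $Q$. With Theorem \ref{ET} this gives (1) and (2). The stability in (3) is Theorem \ref{LS}. The ratio $\ep/(\ep\pm\frac\pi2)$ of the mean angular velocities of $s$ and $d$ is nonzero and tends to $0$ as $P\to\infty$. So infinitely many of these solutions are distinct, even up to scaling, isometry and relabelling.
\end{proof}

\begin{remark}
Theorem 1.2 of \cite{OX} does not specify its interval of angles. A remark there places the endpoints numerically in $(0.38\pi,0.39\pi)$ and $(0.55\pi,0.56\pi)$. Inequality \eqref{key} holds for all $0<\eta\le\frac14$, that is, for $0<|\theta-\frac\pi2|\le\frac\pi8$. It still excludes collisions there: $\delta^2<2$ as before, and $\sigma=2$ would make its left side at least $\frac12+4^{1/3}>2>h(\eta)$.
\end{remark}

\section*{Appendix A: Action of a Path that Sweeps a Given Angle}

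\begin{proof}[Proof of Lemma \ref{kepler}]
This is a form of the Gordon--Chen estimate. We prove it with Levi-Civita's square root. Assume $I_\tau(u)<\infty$ and let $r=|u|$. If $u$ has no zero, let $\psi(t)$ be the angle swept on $[0,t]$, scaled down so that $\psi(\tau)=\varphi$. If $u(t_0)=0$, let $\psi=0$ before $t_0$ and $\psi=\varphi$ after $t_0$. In both cases $\dot r^2+r^2\dot\psi^2\le|\dot u|^2$ almost everywhere.

Consider $w=\sqrt r\,e^{i\psi/2}$ as a function of the new time $p=\int_0^tdt/r$, which runs over $[0,\ell]$ with $\ell=\int_0^\tau dt/r$. Then $w(\ell)=e^{i\varphi/2}w(0)$, and
\[
\int_0^\ell|w|^2dp=\tau,\qquad 4\int_0^\ell|w'|^2dp=\int_0^\tau(\dot r^2+r^2\dot\psi^2)\,dt\le\int_0^\tau|\dot u|^2dt .
\]
The function $w$ is continuous, and off its zeros it is locally absolutely continuous with $w'\in L^2$. Hence $w\in H^1$. Expand $w$ in the functions $e^{i(\varphi/2+2\pi k)p/\ell}$, $k\in\Z$. Since $\varphi\le2\pi$, all these frequencies have modulus at least $\varphi/(2\ell)$. Therefore $\int_0^\tau|\dot u|^2dt\ge\varphi^2\tau/\ell^2$, and the inequality of arithmetic and geometric means gives
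\[
I_\tau(u)\ge\frac{\varphi^2\tau}{8\ell^2}+\frac\ell2+\frac\ell2\ge\frac32\Big(\frac{\tau\varphi^2}4\Big)^{1/3}.\qedhere
\]
\end{proof}

\section*{Appendix B: Action of the Test Path}

\begin{proof}[Proof of Lemma \ref{test}]
For $r,S>0$ put $b=(S^2+r^2/2)^{1/2}$ and
\[
q_j(t)=\frac i2\Big((-1)^j\,b\,e^{i\ep t}+i^j\,r\,e^{-int}\Big).
\]
This path satisfies \eqref{sym}. Its kinetic energy is $\frac12(\ep^2b^2+n^2r^2)$, and $|d|=r$. Also $|s|=|b-re^{i\psi}/\sqrt2|$, where $\psi=\frac\pi4-\frac\pi2t$ makes one full turn on $[0,4]$. By the Poisson integral, the mean of $|s|^{-2}$ is $(b^2-r^2/2)^{-1}=S^{-2}$. By the Cauchy--Schwarz inequality, the mean of $|s|^{-1}$ is at most $S^{-1}$. Hence
\begin{equation}\label{upper}
\A(q)\le\Big[\frac12\Big(n^2+\frac{\ep^2}2\Big)r^2+\frac2r\Big]+\Big[\frac12\ep^2S^2+\frac4S\Big].
\end{equation}
For $A,B>0$, the minimum of $\frac12Ar^2+B/r$ over $r>0$ is $\frac32(AB^2)^{1/3}$. The best choice of $r$ and $S$ therefore gives
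\[
\A(q)\le\tfrac32(4n^2+2\ep^2)^{1/3}+\tfrac32(4\ep)^{2/3}=\tfrac32\pi^{2/3}h(\eta).\qedhere
\]
\end{proof}

\end{document}
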